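\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\bF}{\mathbf F}
\newcommand{\sJ}{\mathsf J}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\rightsquigarrow}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Cau}{Cauchy}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{A Cauchy Law for the Spectrum of Dense Random Geometric Graphs}
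\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the bulk of the spectrum of the random geometric graph $G(n,r)$ in fixed dimension $d\ge2$, for the $L^\infty$ norm and for every other norm whose unit ball is a polytope. If $r\to0$ and $nr^d\to\infty$, the eigenvalues of the adjacency matrix, divided by $(\log nr^d)^{d-1}$, follow a Cauchy law. The scale of this law is an explicit sum over the flags of the unit ball, and does not depend on the distribution of the points. The same law holds for the spectral measure at a typical vertex. For fixed $r$ we characterize the limit, both for the adjacency matrix and for the normalized Laplacian, by a self-consistent equation with a unique solution. We solve this equation for the cube with $1\le r<2$, and for the torus. On the torus, the $k$-th eigenvalue is approximately a constant times $(\log k)^{d-1}\cot(\pi k/n)$ throughout the range $1\ll k\le n/2$.
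\end{abstract}

\maketitle

\section{Introduction}

Let $B\subset\R^d$ be the unit ball of a norm, and let $X_1,\dots,X_n$ be independent points with a common density $f$. For $r>0$, the \emph{random geometric graph} $G(n,r)$ is the graph with adjacency matrix
\[
A_{ij}=\one\{X_i-X_j\in rB\},\qquad 1\le i,j\le n .
\]
The loops $A_{ii}=1$ are kept for convenience. Writing $D$ for the diagonal matrix of the degrees $d_i=\sum_jA_{ij}$, we set $W=D^{-1/2}AD^{-1/2}$, so that $I-W$ is the \emph{normalized Laplacian}. A typical degree is of order $\Lambda:=nr^d$.

For an Erd\H{o}s--R\'enyi graph with large mean degree, the shape of the spectrum is classical. Most adjacency eigenvalues are of the order of the square root of the degree, and they follow the semicircle law (see \cite{TVW}). This paper is about the corresponding question for $G(n,r)$, when $d$ is fixed and $\Lambda\to\infty$.

Our starting point is the work of Adhikari, Adler, Bobrowski and Rosenthal \cite{AABR}. They take the $L^\infty$ norm, uniform points in $[-1,1]^d$, and fixed $r$. The case $r=1$ is a vertex link in a random Vietoris--Rips complex. They prove that the extreme eigenvalues of $W$ converge to those of an integral operator. For $r=1$ there are at least $\binom dk$ eigenvalues near $2^{-k}$, and all limiting eigenvalues other than $1$ and $1/2$ lie in $(-0.3,0.3)$. Results of this type, like those of Koltchinskii and Gin\'e \cite{KG} and \cite[Theorem 1]{Bor}, identify the $k$-th eigenvalue for fixed $k$. On their scale almost all of the spectrum collapses to $0$, and its size and shape are not visible.

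Other results concern different regimes. When $\Lambda$ converges, Bordenave \cite{Bor} showed that the empirical eigenvalue distribution of $A$ has a limit, which is known through its moments. Hirsch, Nam and Otto \cite{HNO} proved central limit theorems in that regime. When the dimension grows with $n$, Cao and Zhu \cite{CZ} obtained the semicircle law on the sphere. For fixed $d$ and growing $\Lambda$, the spectrum has been compared with that of a grid \cite{Rai,HCA}; see Remark \ref{rem:grid}.

We answer the question for all polyhedral norms, including $L^\infty$ and $L^1$. The bulk of the spectrum of $A$ has width $(\log\Lambda)^{d-1}$, and the semicircle is replaced by the \emph{Cauchy law}. The bulk of the normalized Laplacian therefore has width $(\log\Lambda)^{d-1}/\Lambda$, against $\Lambda^{-1/2}$ in the Erd\H{o}s--R\'enyi case. So geometry produces the outliers found in \cite{AABR}, but it makes the rest of the spectrum far more concentrated. The tail of the Cauchy law connects the two.

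\medskip
\paragraph{\bf Where the Cauchy law comes from.}
On the torus, $A$ is a sum of random rank-one matrices, one for each Fourier coefficient of $\one_{rB}$. The number of coefficients larger than $1/T$ is of order $T(\log T)^{d-1}$, and it reaches $n$ when $n/T$ is about $(\log n)^{d-1}$. This gives the scale. The frequencies involved fill about $(\log n)^{d-1}$ boxes of very different shapes, so the sum of two of them is rarely a third. As a result the rank-one matrices behave as if they were free. Their weights have a symmetric tail of order $1/t$, and the symmetric freely stable law of index $1$ is the Cauchy law \cite{BV}.

Several ingredients have precedents. Moment expansions over partitions appear in \cite{Bor} and, for random Vandermonde matrices, in \cite{RD}. Tucci and Whiting \cite{TW} observed that lacunary frequencies eliminate the crossing partitions. The link between cacti and freeness is standard \cite{Male}, and so is the expansion of the Fourier transform of a polytope over flags \cite{DLR}. A power of the logarithm times a count of flags also governs random polytopes \cite{BB}, and a Cauchy law with logarithmic normalization governs the visits of toral translations to boxes \cite{DF}. We do not use the results of these papers.

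\section{Main results}

From now on $d\ge2$ and $B=-B$ is a convex polytope with nonempty interior. We write $e(t)=e^{2\pi it}$. For $\gamma>0$, $\Cau(\gamma)$ is the law with density $\gamma/(\pi(\gamma^2+t^2))$, and $\Cau(0)=\delta_0$.

We describe the spectrum as seen from a single vertex. Let $M_n$ be Hermitian matrices built from the sample, equivariantly under relabelling of the points, and let $(\mu_x)$ be a measurable family of probability measures on $\R$. We write $M_n\loc(\mu_x)$ if
\begin{equation}\label{eq:loc}
\lim_{n\to\infty}\E\Big|\,g(M_n)_{11}-\int g\,d\mu_{X_1}\Big|=0\qquad\text{for all bounded continuous }g .
\end{equation}
Averaging over the vertices, \eqref{eq:loc} implies that the \emph{empirical eigenvalue distribution} of $M_n$ converges weakly in probability to $\int\mu_xf(x)\,dx$. It also says how the eigenvectors in each spectral window share their total mass among the vertices.

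A \emph{flag} of $B$ is a chain of faces $\bF=(F_0\subset F_1\subset\dots\subset F_d=B)$ with $\dim F_k=k$. We denote its vertex $F_0$ by $v_\bF$. Its \emph{direction} is the chain $\cV=(V_1\subset\dots\subset V_d)$ of linear spaces parallel to $F_1,\dots,F_d$, and we write $\bF\parallel\cV$. Sums over $\cV$ run over the finitely many directions that occur. For each $\cV$, fix an orthonormal basis $u_1,\dots,u_d$ with $V_k=\operatorname{span}(u_1,\dots,u_k)$. If $\bF\parallel\cV$, the outer normal of $F_{k-1}$ in $F_k$ is $\pm u_k$, and we let $s(\bF)$ be the product of these $d$ signs. Define
\begin{equation}\label{eq:gamma}
J_\cV(\xi)=i^d\sum_{\bF\parallel\cV}s(\bF)\,e(-\xi\cdot v_\bF),\qquad
\gamma_B=c_d\sum_\cV\big\langle|J_\cV|\big\rangle_{\R^d},\qquad
c_d=\frac1{2\pi^{d-1}\,d!\,(d-1)!}.
\end{equation}
Here $\langle\cdot\rangle_{\R^d}$ is the limit of the averages over large cubes, and $\langle\cdot\rangle_{\Z^d}$ will denote the same limit over lattice points. The function $J_\cV$ is real, since $s(-\bF)=(-1)^ds(\bF)$. Distinct flags with the same direction have distinct vertices, so $\gamma_B>0$.

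\begin{thm}\label{thm:main}
Let $f$ be any probability density on $\R^d$. If $r\to0$ and $\Lambda=nr^d\to\infty$, then
\[
\frac{A}{(\log\Lambda)^{d-1}}\loc\Cau(\gamma_B),\qquad\qquad
\frac{\vol(B)\,\Lambda\,W}{(\log\Lambda)^{d-1}}\loc\Cau\Big(\frac{\gamma_B}{f(x)}\Big).
\]
\end{thm}

\begin{remark}
For the cube there are $d!$ directions, each with $|J_\cV(\xi)|=2^d\prod_k|\sin2\pi\xi_k|$. Thus for the $L^\infty$ norm
\[
\gamma_B=\frac{(2/\pi)^{2d-1}}{(d-1)!}.
\]
If all facets of $B$ are simplices, each direction has four flags, whose vertices are $\pm p,\pm q$ for an edge $[p,q]$. Then $|J_\cV|$ is $4$ times a product of two factors $|\sin|$ or $|\cos|$ of independent linear forms, and its mean is $16/\pi^2$. Hence
\[
\gamma_B=\frac{2\cdot\#\{\text{flags of }B\}}{\pi^{d+1}\,d!\,(d-1)!}.
\]
This equals $(2/\pi)^{d+1}/(d-1)!$ for the $L^1$ norm, and $2N/\pi^3$ for a polygon with $N$ sides.
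\end{remark}

For fixed $r$, the limit at $x$ depends on the points that can be reached from $x$ by steps $rv$, where $v$ is a vertex of $B$. On $\ell^2(\R^d)$, with counting measure, let $\sJ_\cV$ be the bounded self-adjoint operator with entries
\begin{equation}\label{eq:J}
\sJ_\cV(x,x')=i^d\sum_{\bF\parallel\cV}s(\bF)\,\one\{x-x'=rv_\bF\}.
\end{equation}
Functions act by multiplication, and $|Q|=(Q^*Q)^{1/2}$. Put $H(x)=\int_{x+rB}f$.

\begin{thm}\label{thm:dense}
Fix $r>0$. Let $f$ be bounded, compactly supported, and bounded away from zero on $\Omega=\{f>0\}$. Take either $M_n=A/(\log n)^{d-1}$ and $w=1$, or $M_n=nW/(\log n)^{d-1}$ and $w=H^{-1/2}$. For each $\eta>0$ there is, up to null sets, exactly one bounded measurable $y=y_\eta:\Omega\to[0,\infty)$ such that, for almost every $x\in\Omega$,
\begin{equation}\label{eq:dyson}
f(x)\big(1-\eta\,y(x)\big)=c_d\sum_\cV|Q_\cV|(x,x),\qquad Q_\cV=\sqrt{fw^2y}\;\sJ_\cV\,\sqrt{fw^2y}.
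\end{equation}
Moreover $M_n\loc(\mu_x)$, where $\mu_x$ is the symmetric probability measure determined by
\begin{equation}\label{eq:y}
y_\eta(x)=\int\frac{\eta}{\eta^2+t^2}\,\mu_x(dt),\qquad\eta>0 .
\end{equation}
\end{thm}

In \eqref{eq:dyson} the function $fw^2y$ is zero off $\Omega$. For $\Cau(\gamma)$, the integral in \eqref{eq:y} equals $1/(\eta+\gamma)$.

Theorem \ref{thm:dense} covers the model of \cite{AABR} for every $r$. In that model \eqref{eq:dyson} splits into finite systems of equations, and for $r\ge1$ these have a closed-form solution.

\begin{corollary}\label{cor:cube}
Let the points be uniform in $B=[-1,1]^d$, and let $1\le r<2$. Put
\[
\gamma_*(x)=\frac{\one\{\min_k|x_k|>r-1\}}{2\pi^{d-1}(d-1)!}.
\]
Then
\[
\frac{A}{(\log n)^{d-1}}\loc\Cau\big(\gamma_*(x)\big),\qquad
\frac{nW}{(\log n)^{d-1}}\loc\Cau\bigg(\gamma_*(x)\prod_{k=1}^d\frac{2}{\sqrt{(1+r-|x_k|)(1+|x_k|)}}\bigg).
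\]
\end{corollary}

Our last result follows the spectrum from the outliers to the center. Here the points lie in $\T^d=\R^d/\Z^d$, and $X_i-X_j\in rB$ is understood modulo $\Z^d$. Define
\[
\gamma_B(r)=c_d\sum_\cV\big\langle|J_\cV(r\,\cdot)|\big\rangle_{\Z^d}.
\]

\begin{thm}\label{thm:torus}
Let the points be uniform in $\T^d$, and fix $r$ with $rB\subset(-\frac12,\frac12)^d$. Then $\gamma_B(r)>0$, with $\gamma_B(r)=\gamma_B$ for all but countably many $r$, and
\[
A/(\log n)^{d-1}\loc\Cau(\gamma_B(r)).
\]
Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $A$. If $k=k(n)\to\infty$ and $k\le n/2$, then both $\lambda_k$ and $-\lambda_{n+1-k}$ are of the form
\[
\gamma_B(r)\,(\log k)^{d-1}\Big(\cot\frac{\pi k}{n}+\frac nk\,o_{\Prob}(1)\Big),
\]
where $o_\Prob(1)$ tends to zero in probability.
\end{thm}

\begin{remark}\label{rem:grid}
Theorem 1 of \cite{HCA} asserts that, for large enough degrees, the unscaled eigenvalue distribution of $A$ is close in L\'evy distance to that of the geometric graph on a grid. This cannot hold for the $L^\infty$ norm with $d\ge2$. The eigenvalue distributions of the grid graphs are tight, by the formula in \cite[Lemma 7]{HCA}. By Theorems \ref{thm:main} and \ref{thm:torus}, the proportion of eigenvalues of $A$ in any bounded interval tends to zero.
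\end{remark}

\section{Spectral convergence}

We compare matrices through the diagonals of their resolvents. For $\eta>0$ and Hermitian $n\times n$ matrices $M,M'$, let $G=(i\eta-M)^{-1}$, $G'=(i\eta-M')^{-1}$, and
\[
\Delta_\eta(M,M')=\frac1n\sum_{j=1}^n|G_{jj}-G'_{jj}|.
\]
The functions $t\mapsto(\pm i\eta-t)^{-1}$, $\eta>0$, span a dense subspace of $C_0(\R)$. Since the $\mu_x$ have mass one, it suffices to check \eqref{eq:loc} for $g(t)=(i\eta-t)^{-1}$. For equivariant matrices, $\E\Delta_\eta(M,M')=\E|G_{11}-G'_{11}|$.

\begin{lemma}\label{lem:perturb}
The following bounds hold.
\begin{enumerate}
\item $\Delta_\eta(M,M')\le2\rank(M-M')/(\eta n)$.
\item $\Delta_\eta(M,M')\le\|M-M'\|_\HS/(\eta^2\sqrt n)$.
\item Let $Z$ be diagonal and positive, with $|Z_{jj}^{-2}-1|\le\delta\le\frac12$ for all but $q$ indices. Then $\Delta_\eta(M,ZMZ)\le4(\delta+q/n)/\eta$.
\end{enumerate}
\end{lemma}

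\begin{proof}
The quantity $n\Delta_\eta$ is at most the trace norm of $G-G'=G(M-M')G'$. This gives (1) and (2). For (3), replacing the exceptional entries of $Z$ by $1$ changes $ZMZ$ by rank at most $2q$, so we may assume $q=0$. The resolvent of $ZMZ$ is $Z^{-1}\widetilde GZ^{-1}$, where $\widetilde G=(i\eta Z^{-2}-M)^{-1}$. Finally, $\|\widetilde G\|\le2/\eta$ and $\|\widetilde G-G\|\le2\delta/\eta$.
\end{proof}

\begin{lemma}\label{lem:closure}
For each $j$, let $(X_i^j)$ be a sample from a density $f_j$, such that the pairs $(X_i,X_i^j)$ are i.i.d.\ and $\Prob(X_1^j\ne X_1)\to0$ as $j\to\infty$. Suppose that $M_n^j\loc(\mu_x^j)$ with respect to this sample, and that
\[
\lim_{j\to\infty}\limsup_{n\to\infty}\E\Delta_\eta(M_n,M_n^j)=0\qquad\text{for all }\eta>0 .
\]
Then, along a subsequence of $j$, the measures $\mu_x^j$ converge vaguely to a limit $\mu_x$ for almost every $x$ with $f(x)>0$. If these limits have mass one, then $M_n\loc(\mu_x)$.
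\end{lemma}

\begin{proof}
Let $g_j(x)=\int(i\eta-t)^{-1}\mu_x^j(dt)$. The hypotheses give
\[
\lim_j\limsup_n\E\big|(i\eta-M_n)^{-1}_{11}-g_j(X_1)\big|=0 .
\]
Hence $(g_j)$ is a Cauchy sequence in $L^1(f\,dx)$. Along a subsequence it converges almost everywhere, for all rational $\eta$ at once, and this implies vague convergence of $\mu^j_x$. The last display then gives \eqref{eq:loc} for the resolvents.
\end{proof}

Whenever $f_j\to f$ in $L^1$, we use a coupling with $\Prob(X_1^j\ne X_1)=\frac12\|f_j-f\|_1$. Moving $q$ points changes the adjacency matrix by rank at most $2q$.

\section{Outline for the proofs}

Most of the work takes place on the torus, with $r$ fixed.

\medskip
\noindent{\bf Step I.} We find the large Fourier coefficients of $\one_{rB}$, and show that their frequencies satisfy few additive relations (Section \ref{sec:fourier}).

\medskip
\noindent{\bf Step II.} We keep one band of frequencies and compute the moments of the resulting matrix. By Step I, only walks that trace a cactus contribute. Summing over them gives a truncated form of \eqref{eq:dyson} (Section \ref{sec:band}).

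\medskip
\noindent{\bf Step III.} The frequencies below the band have small rank, and those above it have small Hilbert--Schmidt norm. We remove the truncation and prove uniqueness (Section \ref{sec:equation}).

\medskip
The theorems are deduced in Section \ref{sec:proofs}. In Sections \ref{sec:fourier}--\ref{sec:equation} we assume $rB\subset(-\frac12,\frac12)^d$, and regard \eqref{eq:J} as an operator on $\ell^2(\T^d)$. Constants $c,C$ may depend on $B$ and $r$, and $L_T=(\log T)^{d-1}$.

\section{The spectrum of the limiting operator}\label{sec:fourier}

Let $h=\one_{rB}$. The eigenvalues of convolution with $h$ on $\T^d$ are $\hat h(\xi)=\int_{rB}e(-\xi\cdot x)\,dx$, for $\xi\in\Z^d$. Given a direction $\cV$, we write $\xi_k=\xi\cdot u_k$ and define
\[
p_\cV(\xi)=\prod_{k=1}^d\xi_k,\qquad P_\cV(\xi)=\prod_{k=1}^d\max(1,|\xi_1|,\dots,|\xi_k|),\qquad P=\min_\cV P_\cV .
\]
The relevant frequencies are those in $S_T=\{\xi\in\Z^d:P(\xi)\le T\}$. Most of them will turn out to lie in the regions
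\[
\cR_\cV(K)=\big\{\xi\in\R^d:|\xi_1|\ge K,\ \ |\xi_{k+1}|\ge K|\xi_k|\text{ for }1\le k<d\big\}.
\]

\subsection{The size of the eigenvalues}

\begin{lemma}\label{lem:stokes}
We have $|\hat h|\le C/P$. For large $K$ the sets $\cR_\cV(K)$ are disjoint, and on $\cR_\cV(K)$
\[
P(\xi)=|p_\cV(\xi)|,\qquad \hat h(\xi)=\frac{J_\cV(r\xi)+O(1/K)}{(2\pi)^d\,p_\cV(\xi)} .
\]
\end{lemma}

\begin{proof}
For a face $F$ of $rB$ parallel to the linear space $V$, let $\widehat F(\xi)$ be the integral of $e(-\xi\cdot x)$ over $F$. Let $\pi_V$ be the orthogonal projection onto $V$. If $\pi_V\xi\ne0$, the divergence theorem gives
\begin{equation}\label{eq:stokes}
\widehat F(\xi)=\frac i{2\pi}\sum_{F'}\frac{\xi\cdot\nu(F',F)}{|\pi_V\xi|^2}\,\widehat{F'}(\xi),
\end{equation}
where $F'$ runs over the facets of $F$ and $\nu(F',F)$ is the outer unit normal. Start from $rB$, apply \eqref{eq:stokes} to each face as long as $|\pi_V\xi|>1$, and otherwise use $|\widehat F|\le C$. This gives $|\hat h|\le C\sum_\cV1/P_\cV$.

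Now let $\xi\in\cR_\cV(K)$, and let $\cV'\ne\cV$ be another direction. For each $k$, let $l\ge k$ be minimal with $V'_k\subset V_l$. Then $\pi_{V'_k}u_l\ne0$, while $\pi_{V'_k}u_m=0$ for $m>l$. So $|\pi_{V'_k}\xi|\ge c|\xi_l|$ when $K$ is large. Since $l>k$ for some $k$, we get $P_{\cV'}(\xi)\ge cKP_\cV(\xi)$. This proves the disjointness and the formula for $P$.

None of these projections vanishes, so we may iterate \eqref{eq:stokes} down to the vertices. Flags with a direction other than $\cV$ contribute $O(1/(KP_\cV(\xi)))$. For a flag $\bF\parallel\cV$, the $k$-th factor is $\pm\xi_k/|\pi_{V_k}\xi|^2=\pm(1+O(K^{-2}))/\xi_k$, and the signs multiply to $s(\bF)$.
\end{proof}

\subsection{The geometry of the frequencies}

The second part of the next lemma is the source of freeness.

\begin{lemma}\label{lem:boxes}
Let $T,K\ge2$.
\begin{enumerate}
\item $|S_T|\le CTL_T$. The set $\{P_\cV\le T\}\setminus\cR_\cV(K)$ has volume, and number of lattice points, at most $CT(\log T)^{d-2}\log K$.
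\item For every $\zeta\in\Z^d$,
\[
\#\{(\xi,\xi',\xi'')\in S_T^3:\xi+\xi'+\xi''=\zeta\}\le CT^2L_T .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For integers $0=j_0\le j_1\le\dots\le j_d$, consider the box
\[
\Pi=\Pi(\cV,j)=\{\xi:|\xi_k|\le2^{j_k}\text{ for }1\le k\le d\},
\]
and write $|j|=\sum_kj_k$. A symmetric convex body that contains the unit ball has at most $C$ times its volume in lattice points. In particular $\Pi$ has at most $C2^{|j|}$ of them.

If $P_\cV(\xi)\le T$, put $j_k=\lceil\log_2\max(1,|\xi_1|,\dots,|\xi_k|)\rceil$. Then $\xi\in\Pi(\cV,j)$ and $|j|\le m:=\lceil\log_2T\rceil+d$. If also $\xi\notin\cR_\cV(K)$, then $j_k-j_{k-1}\le\log_2K+1$ for some $k$. For each value of $|j|\le m$ there are $O(m^{d-1})$ vectors $j$, and $O(m^{d-2}\log K)$ of them have such a small gap. Summing $C2^{|j|}$ proves (1).

By increasing $j_d$, we see that $S_T$ is covered by the $O(L_T)$ boxes with $|j|=m$. We claim that any two of them, whatever their directions, satisfy
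\begin{equation}\label{eq:overlap}
\vol(\Pi\cap\Pi')\le C\prod_k2^{\min(j_k,j'_k)}\le CT\,2^{-\|j-j'\|_1/2}.
\end{equation}
Indeed, let $a_1\le\dots\le a_d$ be the semi-axes of the John ellipsoid inscribed in $\Pi\cap\Pi'$. The span of its $d-k+1$ longest axes shares a line with $V_k$. On that line the ellipsoid has radius at least $a_k$, and $\Pi$ has radius at most $\sqrt d\,2^{j_k}$. The same argument applies to $\Pi'$. Since $\vol(\Pi\cap\Pi')\le C\prod a_k$, the claim follows.

Now count the solutions in $\Pi\times\Pi'\times\Pi''$. There are $O(T)$ choices of $\xi''$. Given $\xi''$, any two choices of $\xi$ differ by a lattice point of $2(\Pi\cap\Pi')$. So the count is at most $CT\vol(\Pi\cap\Pi')$, and likewise at most $CT\vol(\Pi\cap\Pi'')$. By \eqref{eq:overlap}, the geometric mean of these two bounds is at most
\[
CT^2\,2^{-\|j-j'\|_1/4}\,2^{-\|j-j''\|_1/4}.
\]
The sum over $\Pi'$ and $\Pi''$ is $O(T^2)$, and the sum over $\Pi$ gives (2).
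\end{proof}

Put $\alpha_d=2^{d-1}/(d!\,(d-1)!)$, so that $c_d=\pi(2\pi)^{-d}\alpha_d$.

\begin{lemma}\label{lem:equi}
Let $\psi:\R\to\R$ be Riemann integrable with compact support. Let $\Phi$ be a uniform limit of linear combinations of the functions $\xi\mapsto e(\theta\cdot\xi)$, $\theta\in\R^d$. Then, as $T\to\infty$,
\[
\frac1{TL_T}\sum_{\xi\in\Z^d\cap\cR_\cV(\log T)}\psi\Big(\frac{p_\cV(\xi)}T\Big)\Phi(\xi)\longrightarrow\alpha_d\,\langle\Phi\rangle_{\Z^d}\int\psi(u)\,du .
\]
Also, $|S_T\triangle(S_T+\theta)|=o(TL_T)$ for every $\theta\in\Z^d$.
\end{lemma}

\begin{proof}
By approximation, we may take $\Phi(\xi)=e(\theta\cdot\xi)$, and $\psi$ the indicator of $[0,t]$ or of $[-t,0]$. Let $U$ be the set of $x\in\cR_\cV(\log T)$ with $\psi(p_\cV(x)/T)=1$. We have
\[
\vol\{1\le x_1\le\dots\le x_d:\ x_1\cdots x_d\le T\}=\frac1{d!\,(d-1)!}\int_1^T(\log u)^{d-1}du .
\]
There are $2^{d-1}$ admissible sign patterns, so Lemma \ref{lem:boxes}(1) gives $\vol(U)\sim\alpha_d\,t\,TL_T$.

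A bounded displacement of a point in the closure of $U$ changes each coordinate by a factor $1+O(1/\log T)$. Hence a point within bounded distance of $\partial U$ has $P_\cV\le2tT$, and it either lies outside $\cR_\cV(2\log T)$ or has $|p_\cV|=tT(1+O(1/\log T))$. Such points occupy volume $o(TL_T)$. It follows that $|U\cap\Z^d|\sim\vol(U)$, and that a fixed lattice translation changes $U\cap\Z^d$ by $o(TL_T)$ points.

This settles the case $\theta\in\Z^d$. If $\theta\notin\Z^d$, translate by a lattice vector $\zeta$ with $e(\theta\cdot\zeta)\ne1$ to see that the sum is $o(TL_T)$. Finally, by Lemmas \ref{lem:stokes} and \ref{lem:boxes}(1), $S_T$ agrees up to $o(TL_T)$ points with a finite union of such sets $U\cap\Z^d$, with $t=1$. This gives the last assertion.
\end{proof}

\subsection{Counting and summing the eigenvalues}

\begin{lemma}\label{lem:sums}
As $T\to\infty$, the following hold.
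\begin{enumerate}
\item For either sign, $\#\{\xi\in\Z^d:\pm\hat h(\xi)>1/T\}=\big(\gamma_B(r)/\pi+o(1)\big)TL_T$.
\item $\sum_{\xi\notin S_T}\hat h(\xi)^2\le CL_T/T$.
\item $\sum_{\xi\in S_T}\hat h(\xi)=o(L_T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only frequencies in $S_{CT}$ are counted. We may discard the $o(TL_T)$ of them that lie in no $\cR_\cV(\log T)$, and the $O(\delta TL_T)$ that lie in $S_{\delta T}$, where $\delta>0$ is arbitrary. For the others, put $u=p_\cV(\xi)/T$. Then $T\hat h(\xi)=J_\cV(r\xi)/((2\pi)^du)+o(1)$ uniformly.

By Lemma \ref{lem:equi}, the counting measure of the pairs $(u,J_\cV(r\xi))$, divided by $TL_T$, converges vaguely to the product of $\alpha_d\,du$ and the distribution of $J_\cV(r\,\cdot)$ over $\Z^d$. For given $J$, the set of $u$ with $\pm J/((2\pi)^du)>1$ is an interval of length $(2\pi)^{-d}|J|$. Summing over $\cV$ proves (1).

(2) The sum is at most $C\sum_{j\ge0}|S_{2^{j+1}T}|\,(2^jT)^{-2}\le CL_T/T$.

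(3) The sum of the absolute values may be of order $L_T\log T$, so we need cancellation. It comes from the fact that $h$ is constant near the origin. Choose a smooth $\chi$ supported in $rB$, with $\chi(0)=1$. Then $\sum_\theta\hat\chi(\theta)=1$, and $\chi h=\chi$ gives $\hat\chi=\hat\chi*\hat h$. Therefore
\[
\sum_{\xi\in S_T}\hat h(\xi)-\sum_{\xi\in S_T}\hat\chi(\xi)=\sum_{\theta\in\Z^d}\hat\chi(\theta)\Big(\sum_{\xi\in S_T}\hat h(\xi)-\sum_{\xi\in S_T-\theta}\hat h(\xi)\Big).
\]
Since $P(\xi+\theta)\le(1+|\theta|)^dP(\xi)$, we have $|\hat h|\le C(1+|\theta|)^d/T$ on $S_T\triangle(S_T-\theta)$. This set has at most $CTL_T$ points, and $o(TL_T)$ points for each fixed $\theta$. As $\hat\chi$ decays rapidly, dominated convergence shows that the right side is $o(L_T)$. The sum of $\hat\chi$ on the left is bounded.
\end{proof}

For a sample in $\T^d$, let $\varphi_\xi$ be the column vector $(e(\xi\cdot X_i))_{i\le n}$. Write
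\begin{equation}\label{eq:decomp}
A=\sum_{\xi\in S_T}\hat h(\xi)\,\varphi_\xi\varphi_\xi^*+\beta_TI+E_T,\qquad\beta_T=1-\sum_{\xi\in S_T}\hat h(\xi).
\end{equation}
The matrix $E_T$ has zero diagonal. Its other entries are the values at $X_i-X_j$ of $h$ minus its partial Fourier sum. The density of $X_i-X_j$ is at most $\|f\|_\infty$, so Parseval's identity and Lemma \ref{lem:sums} give
\begin{equation}\label{eq:errors}
\beta_T=o(L_T),\qquad\E\|E_T\|_\HS^2\le C\|f\|_\infty\,n^2L_T/T .
\end{equation}

\section{The spectrum of the truncated kernel}\label{sec:band}

In this section $f$ and $w$ are strictly positive trigonometric polynomials on $\T^d$, with $\int f=1$, and $\eps\in(0,1)$ is fixed. Constants may depend on $f$, $w$ and $\eps$. Set $T=n/L_n$, so that $TL_T\sim n$. Define
\begin{equation}\label{eq:band}
\begin{gathered}
a(\xi)=T\hat h(\xi)\,\one\{\xi\in S_{T/\eps}\setminus S_{\eps T}\},\qquad
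\kappa_n(x)=\frac1n\sum_\xi a(\xi)e(\xi\cdot x),\\
M_{ij}=w(X_i)\,\kappa_n(X_i-X_j)\,w(X_j).
\end{gathered}
\end{equation}
The function $a$ is bounded uniformly in $n$, and its support has $O(n)$ points. We also put
\[
b_s=\alpha_d\int_{\eps<|u|\le1/\eps}\big((2\pi)^du\big)^{-s}du,
\]
which vanishes for odd $s$.

\subsection{A single cycle}

For $s\ge1$ and trigonometric polynomials $\psi_1,\dots,\psi_{s-1}$, let
\[
\cC_n(x)=n^{s-1}\int\kappa_n(x-x_1)\psi_1(x_1)\kappa_n(x_1-x_2)\cdots\psi_{s-1}(x_{s-1})\kappa_n(x_{s-1}-x)\,dx_1\cdots dx_{s-1}.
\]
For $s=1$ this means $\kappa_n(0)$.

\begin{lemma}\label{lem:cycle}
The function $\cC_n$ is a trigonometric polynomial whose frequencies lie in a set independent of $n$. It converges, coefficient by coefficient, to
\[
b_s\sum_\cV(\sJ_\cV\psi_1\sJ_\cV\cdots\psi_{s-1}\sJ_\cV)(x,x).
\]
\end{lemma}

\begin{proof}
By linearity, take $\psi_j(x)=e(\zeta_j\cdot x)$. Put $\theta_j=\zeta_j+\dots+\zeta_{s-1}$ and $\theta_s=0$. Convolution with $n\kappa_n$ is the Fourier multiplier $a$, so
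\[
\cC_n(x)=e(\theta_1\cdot x)\,\frac1n\sum_\xi\prod_{j=1}^sa(\xi+\theta_j).
\]
The frequencies outside the sets $\cR_\cV(\log T)$ contribute $o(1)$. If $\xi\in\cR_\cV(\log T)$, then $\xi+\theta_j\in\cR_\cV(\frac12\log T)$ and $p_\cV(\xi+\theta_j)=(1+o(1))p_\cV(\xi)$. Lemmas \ref{lem:stokes} and \ref{lem:equi} now give
\[
\frac1n\sum_\xi\prod_ja(\xi+\theta_j)\longrightarrow b_s\sum_\cV\Big\langle\prod_jJ_\cV\big(r(\,\cdot+\theta_j)\big)\Big\rangle_{\Z^d}.
\]

To identify the limit, let $e_\xi(x)=e(\xi\cdot x)$. As a difference operator, $\sJ_\cV$ satisfies $\sJ_\cV e_\xi=J_\cV(r\xi)e_\xi$. So $Y=\sJ_\cV\psi_1\cdots\psi_{s-1}\sJ_\cV$ satisfies
\[
e(\theta_1\cdot x)\prod_jJ_\cV(r(\xi+\theta_j))=e_{-\xi}(x)\,(Ye_\xi)(x)=\sum_{x'}Y(x,x')\,e(\xi\cdot(x'-x)).
\]
The last sum is finite, and its mean over $\xi\in\Z^d$ is $Y(x,x)$.
\end{proof}

\subsection{The convergence of the moments}

Let $\phi=fw^2$. Define trigonometric polynomials $m_k$ by $m_0=1$ and
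\begin{equation}\label{eq:rec}
m_k(x)=\sum_{s=1}^kb_s\sum_\cV\ \sum_{k_1+\dots+k_s=k-s}w(x)^2m_{k_s}(x)\,\big(\sJ_\cV\,\phi m_{k_1}\,\sJ_\cV\cdots\phi m_{k_{s-1}}\,\sJ_\cV\big)(x,x),
\end{equation}
where the $k_j$ are nonnegative integers. Then $m_k=0$ for odd $k$. Comparison with the Catalan recursion gives $\|m_k\|_\infty\le C^k$.

\begin{lemma}\label{lem:moments}
For every $k$, $\E|(M^k)_{11}-m_k(X_1)|^2\to0$.
\end{lemma}

\begin{proof}
It suffices to show, for all $k,l\ge0$ and every trigonometric polynomial $\psi$, that
\begin{equation}\label{eq:mixed}
\E\big[\psi(X_1)(M^k)_{11}(M^l)_{11}\big]\longrightarrow\int\psi\,m_km_l\,f .
\end{equation}
Expand the left side over closed walks of length $k+l$ that start at the index $1$ and are there again at time $k$. Group the walks according to which of their indices coincide. Each group defines a connected rooted multigraph $\Gamma$, possibly with loops, which has one directed edge for each step. If $\Gamma$ has $v$ vertices, the group contributes
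\begin{equation}\label{eq:graph}
(1+o(1))\,n^{v-1}\int\psi(x_{\mathrm{root}})\prod_{\text{vertices }z}f(x_z)\,w(x_z)^{\deg z}\prod_{\text{edges }(z,z')}\kappa_n(x_z-x_{z'})\ \prod_zdx_z .
\end{equation}
Fix a spanning tree of $\Gamma$. There are $g=k+l-v+1$ edges outside it, and each determines a fundamental cycle. Every edge lies on at least one of these cycles, since $\Gamma$ is traced by a closed walk that uses each edge once. If every edge lies on exactly one, then $\Gamma$ is a \emph{cactus}: its cycles are edge-disjoint, and are glued together at vertices like a tree.

\smallskip
\noindent{\bf Case 1 ($\Gamma$ is not a cactus).}
Expand all the functions in \eqref{eq:graph} in Fourier series, and fix one of the finitely many choices of frequencies at the vertices. Integration imposes a conservation law at each vertex. If these laws can be satisfied, the frequencies $\xi^1,\dots,\xi^g$ of the edges outside the tree are free. The frequency of any other edge is then a fixed vector plus a sum of terms $\pm\xi^j$, one for each fundamental cycle through that edge. The result is $n^{-g}$ times a sum, over $\xi^1,\dots,\xi^g$, of a product of values of $a$.

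Some edge lies on two fundamental cycles, say the first two. Fix $\xi^3,\dots,\xi^g$, in $O(n^{g-2})$ ways. A nonzero term requires $\xi^1$, $\xi^2$ and $\pm\xi^1\pm\xi^2+\zeta$ to lie in the symmetric set $S_{T/\eps}$, where $\zeta$ is now fixed. By Lemma \ref{lem:boxes}(2) there are $O(T^2L_T)=O(n^2/L_n)$ such pairs. So \eqref{eq:graph} is $O(1/L_n)$, which tends to zero because $d\ge2$.

\smallskip
\noindent{\bf Case 2 ($\Gamma$ is a cactus).}
Integrate out the cycles one at a time, starting with those farthest from the root. By Lemma \ref{lem:cycle}, each step leaves a trigonometric polynomial with bounded frequencies and convergent coefficients, at the vertex where the cycle was attached. So \eqref{eq:graph} converges, and each cycle may be replaced by its limit.

It remains to sum over the cacti. Take $l=0$ first, and let $s$ be the length of the cycle that contains the first step. The walk goes once around this cycle. After each of its $s$ edges it makes a closed excursion, possibly empty. The excursions have lengths $k_1,\dots,k_s$ with sum $k-s$, and they trace vertex-disjoint cacti. This decomposition is a bijection. The cycle contributes a factor $w^2$ at each of its vertices, and a factor $f$ at each one other than the root. This is the recursion \eqref{eq:rec}, so \eqref{eq:mixed} holds for $l=0$.

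For general $l$, the graph $\Gamma$ is a cactus exactly when the two parts of the walk trace cacti that share only the root. The sum therefore factorizes, which gives \eqref{eq:mixed}.
\end{proof}

\subsection{The truncated equation}

For real $q$, define
\[
\Theta_\eps(q)=\alpha_d\int_{\eps<|u|\le1/\eps}\frac{q^2}{(2\pi)^{2d}u^2+q^2}\,du .
\]
As $\eps\to0$, we have $\Theta_\eps(q)\to c_d|q|$ uniformly on bounded sets.

\begin{lemma}\label{lem:trunc}
There are symmetric probability measures $\mu_x$ with $M\loc(\mu_x)$. If $y=y_\eta$ is given by \eqref{eq:y}, and $Q_\cV=\sqrt{\phi y}\,\sJ_\cV\sqrt{\phi y}$, then for all $x\in\T^d$ and $\eta>0$,
\begin{equation}\label{eq:trunc}
f(x)\big(1-\eta y(x)\big)=\sum_\cV\Theta_\eps(Q_\cV)(x,x).
\end{equation}
\end{lemma}

\begin{proof}
The numbers $(M^k)_{11}$ are the moments of a probability measure. By Lemma \ref{lem:moments} and the continuity of the $m_k$, the Hankel matrices of the sequence $(m_k(x))$ are positive semidefinite for every $x$. So the $m_k(x)$ are the moments of a probability measure $\mu_x$, which is symmetric and supported in $[-C,C]$. The method of moments gives $M\loc(\mu_x)$.

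For large $|z|$, put $G(x)=\sum_km_k(x)z^{-k-1}$. Then \eqref{eq:rec} reads
\[
f(x)\big(zG(x)-1\big)=\sum_\cV\sum_{s\ge1}b_s\,(\sJ_\cV\phi G)^s(x,x).
\]
At $z=i\eta$ we have $G=-iy$, and $(\sJ_\cV\phi y)^s(x,x)=Q_\cV^s(x,x)$. Since $\sum_sb_s(-iq)^s=-\Theta_\eps(q)$ for small $q$, we obtain \eqref{eq:trunc} for large $\eta$.

The map $\eta\mapsto y_\eta$ is real analytic from $(0,\infty)$ to $\ell^\infty(\T^d)$, and $\inf y_\eta>0$. So $Q_\cV$ is a real analytic family of self-adjoint operators, and so is $\Theta_\eps(Q_\cV)$, by the integral that defines it. Thus \eqref{eq:trunc} extends to all $\eta>0$.
\end{proof}

\section{The self-consistent equation on the torus}\label{sec:equation}

Now let $f$ be a bounded density on $\T^d$, and let $w:\T^d\to(0,\infty)$ be bounded and measurable. Write $\Omega=\{f>0\}$ and $\mathsf w=\diag(w(X_i))$. By an \emph{orbit} we mean a coset of the countable subgroup of $\T^d$ generated by the points $rv_\bF$. The operators $\sJ_\cV$ preserve orbits, and almost every orbit avoids any given null set.

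\begin{lemma}\label{lem:exist}
There are symmetric probability measures $\mu_x$, for $x\in\Omega$, such that $\mathsf wA\mathsf w/L_n\loc(\mu_x)$, and such that the functions \eqref{eq:y} solve \eqref{eq:dyson}.
\end{lemma}

\begin{proof}
Using Fej\'er means, choose uniformly bounded, strictly positive trigonometric polynomials $f_j\to f$ and $w_j\to w$, converging almost everywhere, with $\int f_j=1$. Let $M_n^j$ be the matrix \eqref{eq:band} for $f_j$, $w_j$ and $\eps=1/j$.

We pass from $\mathsf wA\mathsf w/L_n$ to $M_n^j$ in three steps. First replace $w$ by $w_j$, and then replace the sample by one from $f_j$. By Lemma \ref{lem:perturb}(3) and (1), the cost in $\limsup_n\E\Delta_\eta$ tends to zero as $j\to\infty$. Third, apply \eqref{eq:decomp} with $S_{T/\eps}$, where $T=n/L_n$. The frequencies in $S_{\eps T}$ contribute a matrix of rank at most $C\eps n$. By \eqref{eq:errors}, for large $n$,
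\[
\beta_{T/\eps}/L_n=o(1),\qquad \frac1n\,\E\|E_{T/\eps}/L_n\|_\HS^2\le C\eps ,
\]
with $C$ independent of $j$. After multiplication by the weights, what remains is $M_n^j$. By Lemma \ref{lem:perturb}(1) and (2), the third step costs at most $C(\eps/\eta+\sqrt\eps/\eta^2)$.

Lemmas \ref{lem:trunc} and \ref{lem:closure} now give a subsequence along which $\mu_x^j\to\mu_x$ vaguely, for almost every $x\in\Omega$. Let $y^j$ and $y$ be the corresponding functions \eqref{eq:y}, which are bounded by $1/\eta$. On almost every orbit, $f_jw_j^2y^j\to fw^2y$ pointwise and boundedly. There the operators $Q_\cV^j$ are uniformly bounded and converge strongly to $Q_\cV$. Hence
\[
\Theta_{1/j}(Q_\cV^j)(x,x)\longrightarrow c_d|Q_\cV|(x,x),
\]
and \eqref{eq:trunc} becomes \eqref{eq:dyson} in the limit.

Finally, $\|Q_\cV\|\le C/\eta$, so \eqref{eq:dyson} shows that $\eta y_\eta(x)\to1$ as $\eta\to\infty$. Thus $\mu_x$ has mass one, and Lemma \ref{lem:closure} completes the proof.
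\end{proof}

\begin{lemma}\label{lem:unique}
If $\inf_\Omega f>0$, then \eqref{eq:dyson} has at most one bounded nonnegative solution, up to null sets.
\end{lemma}

\begin{proof}
Let $y$ and $y'$ be two solutions. Since $|Q_\cV|(x,x)\le\|Q_\cV\delta_x\|\le C\sqrt{y(x)}$, the equation shows that $y$ is bounded away from zero, and so is $y'$. Put $\ell=\log(y'/y)$ on $\Omega$ and $\ell=0$ elsewhere, and let $Z=e^{\ell/2}$. Fix $\cV$ and write $Q=Q_\cV$. The operator that corresponds to $y'$ is $Q'=ZQZ$.

These operators belong to the von Neumann algebra of the measure-preserving action of our countable group on $\T^d$. On this algebra, $\tau(Y)=\int Y(x,x)\,dx$ is a finite trace, and $|\tau(UY)|\le\|U\|\,\tau|Y|$; see \cite[Chapter V]{Tak}. Put $N(t)=\tau|Z^tQZ^t|$ for real $t$. If $\|U\|\le1$, the entire function
\[
F_U(z)=\tau(UZ^zQZ^z)
\]
is bounded on vertical strips. It satisfies $|F_U(t+is)|\le N(t)$, because $Z^{is}$ is unitary, and $F_U(t)=N(t)$ when $U$ is the sign of $Z^tQZ^t$. By the three lines theorem, $N$ is log-convex, and hence convex.

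Take $U$ to be the sign of $Q$. Then $F_U\le N$ on $\R$, with equality at $0$. By convexity,
\[
\tau|Q'|-\tau|Q|=N(1)-N(0)\ge F_U'(0)=\tau(\ell\,|Q|).
\]
Exchanging $y$ and $y'$ gives $\tau|Q|-\tau|Q'|\ge-\tau(\ell\,|Q'|)$. Adding the two inequalities, we get $\tau(\ell(|Q'|-|Q|))\ge0$. Now sum over $\cV$ and use \eqref{eq:dyson}, to obtain
\[
\eta\int_\Omega f\,(y'-y)\log\frac{y'}y\le0 .
\]
The integrand is positive wherever $y\ne y'$, so $y=y'$ almost everywhere.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:dense} and \ref{thm:torus}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Rescale space so that the support of $f$ and the set $rB$ both lie in $(-\frac18,\frac18)^d$. This multiplies the density by a constant, which does not affect \eqref{eq:dyson}. We may then regard the sample as lying in $\T^d$, with no change in $A$ or in the operators $Q_\cV$. The function $H$ is continuous and positive on the support of $f$. So $w$ is bounded there, and we set $w=1$ elsewhere.

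Lemmas \ref{lem:exist} and \ref{lem:unique} prove the theorem for $\mathsf wA\mathsf w/L_n$, and in particular for $A/L_n$. When $w=H^{-1/2}$, we have $nW=Z\mathsf wA\mathsf wZ$ with $Z_{ii}^{-2}=d_i/(nH(X_i))$. By the law of large numbers $Z_{11}\to1$ in probability, and Lemma \ref{lem:perturb}(3) finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cube}]
Choose the $u_k$ among the standard basis vectors. All $d!$ directions then give the same operator $\sJ_\cV$, whose nonzero entries have modulus one and occur when $x-x'\in r\{-1,1\}^d$. We discard a null set of $x$ in the cube.

If $\min_k|x_k|<r-1$, no such $x'$ lies in the cube. Then \eqref{eq:dyson} gives $y(x)=1/\eta$, so $\mu_x=\delta_0$. Otherwise there is exactly one, namely $x_k^*=x_k-r\operatorname{sgn}(x_k)$, and $x^{**}=x$. On the pair $\{x,x^*\}$, the operator $Q_\cV$ is a $2\times2$ matrix with zero diagonal. So \eqref{eq:dyson} becomes
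\[
1-\eta y(x)=1-\eta y(x^*)=d!\,c_d\,w(x)w(x^*)\sqrt{y(x)y(x^*)} .
\]
Hence $y(x)=y(x^*)=1/(\eta+\gamma_*(x)w(x)w(x^*))$, which is the transform of a Cauchy law. It remains to note that $H(x)=\prod_k\frac12(1+r-|x_k|)$ and $H(x^*)=\prod_k\frac12(1+|x_k|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Write $\gamma=\gamma_B(r)$. The points $rv_\bF$ with $\bF\parallel\cV$ are distinct modulo $\Z^d$, so $J_\cV(r\,\cdot)$ has positive mean square on $\Z^d$. Thus $\gamma>0$. For all but countably many $r$, no nonzero integer combination of the vertices of $rB$ lies in $\Z^d$. For such $r$, each power of $J_\cV(r\,\cdot)$ has the same mean over $\Z^d$ as over $\R^d$, and so $\gamma=\gamma_B$.

\smallskip
\noindent{\bf The bulk.}
As in the proof of Lemma \ref{lem:cycle}, $\sJ_\cV^s(x,x)=\langle J_\cV(r\,\cdot)^s\rangle_{\Z^d}$ for all $s$. Polynomial approximation gives $c_d\sum_\cV|\sJ_\cV|(x,x)=\gamma$. So for $f=w=1$ the constant $y=1/(\eta+\gamma)$ solves \eqref{eq:dyson}. By Lemmas \ref{lem:exist} and \ref{lem:unique}, $A/L_n\loc\Cau(\gamma)$.

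To prove the formula for the eigenvalues, we may pass to a subsequence on which $k/n\to s\in[0,\frac12]$. If $s>0$, then $L_k\sim L_n$, and the formula is the convergence of the empirical quantiles to the Cauchy quantiles $\pm\gamma\cot\pi s$.

\smallskip
\noindent{\bf The range $k=o(n)$.}
Let $T\to\infty$ with $TL_T=o(n)$, and let $N_\pm$ be the number of eigenvalues of $\pm A$ above $n/T$. We claim that
\begin{equation}\label{eq:weyl}
N_\pm/(TL_T)\longrightarrow\gamma/\pi\qquad\text{in probability.}
\end{equation}
Fix $\delta<1/10$, and fix $K$ so large that $S=S_{KT}$ contains every $\xi$ with $T|\hat h(\xi)|>\frac12$. Let $V$ be the $n\times|S|$ matrix with columns $n^{-1/2}\varphi_\xi$, and let $\mathsf h=\diag(T\hat h(\xi))_{\xi\in S}$. By \eqref{eq:decomp} and \eqref{eq:errors},
\[
\frac TnA=V\mathsf hV^*+o(1)I+\frac TnE_{KT},
\]
and the number $q_1$ of eigenvalues of the last term outside $[-\delta,\delta]$ has $\E q_1\le CTL_T/(K\delta^2)$ for large $n$.

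The matrix $V^*V$ has unit diagonal, and its other entries have mean square $1/n$. So the number $q_2$ of its eigenvalues outside $[1-\delta,1+\delta]$ has $\E q_2\le|S|^2/(n\delta^2)=o(TL_T)$. Reset the corresponding singular values of $V$ to $1$, which is possible since $|S|\le n$. This changes $V\mathsf hV^*$ by rank at most $2q_2$. The new matrix has the same nonzero eigenvalues as $Y\mathsf hY$, for a positive matrix $Y$ with $1-\delta\le Y^2\le1+\delta$. By Ostrowski's theorem \cite[Theorem 4.5.9]{HJ}, the ordered eigenvalues of $Y\mathsf hY$ are those of $\mathsf h$, multiplied by factors in $[1-\delta,1+\delta]$. Weyl's inequalities then give
\[
\#\{\pm T\hat h>1+5\delta\}-q_1-2q_2\ \le\ N_\pm\ \le\ \#\{\pm T\hat h>1-5\delta\}+q_1+2q_2 .
\]
Apply Lemma \ref{lem:sums}(1), and let $n\to\infty$, then $K\to\infty$, and then $\delta\to0$. This proves \eqref{eq:weyl}.

Taking $T=(1\pm\delta)\pi k/(\gamma L_k)$ in \eqref{eq:weyl}, we find that $\lambda_k$ and $-\lambda_{n+1-k}$ are both $(1+o_\Prob(1))\gamma nL_k/(\pi k)$. As $\cot(\pi k/n)\sim n/(\pi k)$, this is the stated formula.
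\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that, for every measurable $w:\R^d\to(0,\infty)$,
\begin{equation}\label{eq:weighted}
\mathsf wA\mathsf w/L_\Lambda\loc\Cau\big(\gamma_Bw(x)^2\big).
\end{equation}

Suppose first that $f$ is supported on finitely many cubes with disjoint interiors, and that $f$ and $w$ are positive constants on each of them. Choose a large $R$ with $\gamma_B(1/R)=\gamma_B$, and tile $\R^d$ by cubic cells of side $Rr$. Call a cell \emph{good} if it lies in one of the given cubes. Define a block diagonal matrix $A'$ as follows. For each good cell, identify opposite faces, and take the adjacency matrix of the points of that cell in the resulting torus. All other entries are zero.

We have $A_{ij}=A'_{ij}$ unless $X_i$ or $X_j$ lies outside the good cells, or within distance $Cr$ of the boundary of a cell. Here $C$ depends only on $B$ and $d$. Hence
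\[
\limsup_n\ \frac1n\,\E\rank(A-A')\le C/R .
\]
With probability tending to one, $X_1$ lies in a good cell. The number $N$ of points in that cell satisfies $N/\Lambda-f(X_1)R^d\to0$ in probability, so $N\to\infty$ and $L_N/L_\Lambda\to1$. Given the cell and the labels of its points, the corresponding block of $A'$ is the matrix of Theorem \ref{thm:torus}, with $N$ points and radius $1/R$. Also, $w$ is constant on the cell. So \eqref{eq:weighted} holds with $A'$ in place of $A$. Letting $R\to\infty$, Lemmas \ref{lem:perturb}(1) and \ref{lem:closure} give it for $A$.

For general $f$ and $w$, choose such step functions with $f_j\to f$ in $L^1$, and $w_j\to w$ almost everywhere on $\{f>0\}$. Lemma \ref{lem:perturb}(1) and (3), together with Lemma \ref{lem:closure}, give \eqref{eq:weighted}.

The case $w=1$ is the first claim of the theorem. For the second, take $w=f^{-1/2}$ on $\{f>0\}$. Then
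\[
\vol(B)\Lambda W=Z\mathsf wA\mathsf wZ,\qquad Z_{ii}^{-2}=\frac{d_i}{\vol(B)\,\Lambda f(X_i)} .
\]
Given $X_1$, the variable $d_1-1$ is binomial. By the Lebesgue differentiation theorem, its mean is almost surely $(1+o(1))\vol(B)\Lambda f(X_1)$, which tends to infinity. So $Z_{11}\to1$ in probability, and Lemma \ref{lem:perturb}(3) completes the proof.
\end{proof}

\section{Conclusion}

For polyhedral norms, the bulk of the spectrum of $G(n,r)$ is now described both when $r\to0$ with diverging degree and when $r$ is fixed. On the torus, Theorem \ref{thm:torus} covers every eigenvalue whose index is far from both ends of the spectrum. It thus takes over where convergence to the integral operator, as in \cite{AABR,Bor,KG}, stops. In the plane, the limit law in Theorem \ref{thm:main} depends on the norm only through the number of sides of its unit ball.

The proofs use the flat faces of $B$, through Lemma \ref{lem:stokes}, and the assumption $d\ge2$, through the saving $1/L_n$ in Lemma \ref{lem:moments}. They do not apply to curved unit balls or to $d=1$. They also treat only windows that contain a fixed proportion of the bulk. It would be interesting to know whether the Cauchy law persists in windows that contain $n^{1-c}$ eigenvalues, and whether individual bulk eigenvectors are equidistributed. Since Vietoris--Rips complexes motivated \cite{AABR}, it is also natural to ask for the bulk law of their higher Hodge Laplacians.

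\end{document}
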